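\documentclass[11pt,reqno]{amsart}
\usepackage[colorlinks]{hyperref}
\usepackage[all]{xy}
\usepackage{amssymb}

\title[Twisted Enriques surfaces via parity]{Fourier--Mukai partners of twisted \linebreak Enriques surfaces, via parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand \O {\mathcal O}
\newcommand \CC {\mathbb C}
\newcommand \Q {\mathbb Q}
\newcommand \Z {\mathbb Z}
\renewcommand \phi \varphi

\DeclareMathOperator \Br {Br}
\DeclareMathOperator \Hom {Hom}
\DeclareMathOperator \End {End}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \Pic {Pic}
\DeclareMathOperator \ch {ch}
\DeclareMathOperator \td {td}

\newtheorem* {thm*} {Theorem}
\newtheorem {prop} {Proposition} [section]

\begin{document}

\begin{abstract}
Addington and Wray proved that a complex Enriques surface $X$ and a class $\alpha \in \Br(X)$ are determined by the category $D^b(X,\alpha)$.  We give a simpler proof, which covers trivial and non-trivial Brauer classes together and uses no topological K-theory.  The point is that on the twisted Mukai lattice of the K3 cover, with its involution $\tau^*$, the parity of $\langle v, \tau^* v \rangle$ determines both $\alpha$ and the period lattice of $X$.
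\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety with a Brauer class $\alpha$, and let $D^b(X,\alpha)$ be the bounded derived category of $\alpha$-twisted coherent sheaves.  A \emph{twisted Fourier--Mukai partner} of $(X,\alpha)$ is a pair $(Y,\beta)$ with an equivalent category.  A twisted K3 surface can have many partners \cite{hs}, but Addington and Wray showed that a twisted Enriques surface has only itself.  The purpose of this note is to simplify the proof of their result:

\begin{thm*}[Addington--Wray \cite{aw}]
Suppose that $X$ is a complex Enriques surface, that $Y$ is a smooth complex projective variety, and that $D^b(X,\alpha) \cong D^b(Y,\beta)$ for some $\alpha \in \Br(X) = \Z/2$ and $\beta \in \Br(Y)$.  Then there is an isomorphism $X \cong Y$ that identifies $\alpha$ with $\beta$.
\end{thm*}

\noindent The proof in \cite{aw} has three cases.  When both classes are trivial, it quotes Bridgeland and Maciocia \cite[Prop.~6.1]{bm2}.  To exclude the case where just one is trivial, it computes twisted topological K-theory by a spectral sequence, and obtains the derived invariance of that theory from Moulinos' work \cite{moulinos} and uniqueness of dg enhancements.  When both are non-trivial, it lifts the equivalence to the K3 covers, finds an anti-invariant B-field in an explicit basis of the K3 lattice, and calculates modulo~4 to see that the Torelli theorem applies.  For the theorem in odd characteristic, see Honigs, Lieblich, and Tirabassi \cite{hlt}.

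Like \cite{bm2} and \cite{aw}, we pass to the K3 covers and finish with the Torelli theorem.  In between, we settle all three cases with one congruence, which needs neither a basis nor a special B-field.  If $\tau$ is the covering involution and $v$ is a vector of rank $r$ in the twisted Mukai lattice, then
\begin{equation} \label{parity}
\langle v, \tau^* v \rangle \equiv
\begin{cases}
0 \pmod 2 & \text{if $\alpha$ is trivial,} \\
r \pmod 2 & \text{if $\alpha$ is non-trivial.}
\end{cases}
\end{equation}
The parity of $\langle v, \tau^* v \rangle$ is a classical invariant of a lattice with an involution; it underlies Nikulin's invariant $\delta$ \cite{nikulin}, which Macr\`i and Mongardi \cite{mm} have recently applied to Mukai lattices in classifying Enriques manifolds.  The closest precedent for our argument is the proof of \cite[Prop.~2.6]{aw}, where the point class is recognized as a characteristic vector of the invariant sublattice, suitably rescaled.

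In \S\ref{covers} we check that $Y$ is an Enriques surface and produce an equivariant isometry of twisted Mukai lattices.  In \S\ref{even} we prove \eqref{parity} and the theorem.  We rely on three substantial results, all of which are also used in \cite{aw} and are stated below: existence and uniqueness of kernels, the action of twisted K3 equivalences on cohomology, and the Torelli theorem.  No result of \cite{aw} or \cite{bm2} is assumed.

\section{Up to the covers} \label{covers}

Functors are $\CC$-linear and exact.  We fix cocycles representing $\alpha$ and $\beta$, and twist sheaves on any covering space by the pulled-back cocycle, so that deck transformations act on them.  Kernels on $X \times Y$ are twisted by $\alpha^{-1} \boxtimes \beta$, and likewise on other products.  For the basic formalism of twisted sheaves see \cite[Ch.~2]{caldararu}.

Canonaco and Stellari \cite[Thm.~1.1]{cs} proved the following.  Let $F$ be a functor between twisted derived categories of smooth projective varieties such that $\Hom(F(E),F(E')[j]) = 0$ for all twisted coherent sheaves $E, E'$ and all $j < 0$.  Then $F$ is induced by a kernel, which is unique up to isomorphism.  This applies to equivalences, and to pushforward along a finite map.  Fix an equivalence $\Phi\colon D^b(X,\alpha) \to D^b(Y,\beta)$, and let $P$ be its kernel.

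\subsection{Recognizing $Y$}
The first step is standard; compare \cite[Prop.~4.1 and Rem.~6.3]{huybrechts}.

\begin{prop} \label{enriques}
The variety $Y$ is an Enriques surface.  Moreover $\End(P) = \CC$, and $P \cong P \otimes L$, where $L = \omega_X \boxtimes \omega_Y$.
\end{prop}

\begin{proof}
Because $\Phi$ commutes with Serre functors, uniqueness of kernels gives
\[ P \otimes \omega_X[2] \cong P \otimes \omega_Y[\dim Y]. \]
Comparing the top non-zero cohomology sheaves, we get $\dim Y = 2$.  Thus $\Phi$ intertwines $- \otimes \omega_X$ with $- \otimes \omega_Y$, so by uniqueness again $\omega_Y$ has order exactly~2.  It follows that $P \cong P \otimes L$.

Convolution with $P$, on either side, is an equivalence between categories of kernels, so
\[ \Ext^i(\O_{\Delta_X},\O_{\Delta_X}) \cong \Ext^i(P,P) \cong \Ext^i(\O_{\Delta_Y},\O_{\Delta_Y}). \]
With $i=0$ we get $\End(P) = \CC$.  With $i=1$ we use the local-to-global sequence
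\[ 0 \to H^1(\O_X) \to \Ext^1(\O_{\Delta_X},\O_{\Delta_X}) \to H^0(T_X). \]
Its outer terms vanish, as they do on the K3 cover.  The same sequence for $Y$ now gives $H^1(\O_Y) = 0$, so $Y$ is an Enriques surface.
\end{proof}

\subsection{Splitting the kernel}
Let $p\colon \tilde X \to X$ and $q\colon \tilde Y \to Y$ be the K3 covers, and write $\tau$ for both involutions.  Setting $Z = (\tilde X \times \tilde Y)/(\tau \times \tau)$, we have a Cartesian square of \'etale double covers
\[ \xymatrix@C=40pt{
\tilde X \times \tilde Y \ar[r]^-\rho \ar[d]_{1 \times q} & Z \ar[d]^\pi \\
\tilde X \times Y \ar[r]_{p \times 1} & X \times Y.
} \]
Here $\pi$ is the cover associated to the 2-torsion line bundle $L$.  Thus $\pi_* \O_Z = \O \oplus L$, and $\pi^* L$ has a trivialization that changes sign under the deck transformation of $\pi$.

The next proposition is a form of Bridgeland and Maciocia's lifting theorem \cite[Thm.~4.5]{bm1}, whose twisted version is \cite[Prop.~2.1]{aw}; see also \cite{ks}.  We construct the lift by splitting an idempotent, as in Clifford theory.

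\begin{prop} \label{lift}
There is a twisted complex $Q$ on $Z$ such that $\tilde P := \rho^* Q$ induces an equivalence $\tilde\Phi\colon D^b(\tilde X, p^*\alpha) \to D^b(\tilde Y, q^*\beta)$.
\end{prop}

\begin{proof}
An isomorphism $P \to P \otimes L$ pulls back to an automorphism $\theta$ of $\pi^* P$.  The deck transformation takes $\theta$ to $-\theta$, so $\theta$ is not a scalar.  But $\theta^2$ is pulled back from the automorphism $P \to P \otimes L \to P \otimes L^2 \cong P$, which is a scalar, so after rescaling we have $\theta^2 = 1$.  Idempotents split in the bounded derived category of an Abelian category \cite[Cor.~2.10]{bs}, so $\frac12(1 \pm \theta)$ give a decomposition $\pi^* P = Q \oplus Q'$ with both summands non-zero.  Then
\[ \pi_* Q \oplus \pi_* Q' \cong P \oplus (P \otimes L) \cong P \oplus P, \]
and both summands on the left are non-zero because $\pi$ is finite.  The idempotents other than $0$ and $1$ in $\End(P \oplus P) = M_2(\CC)$ are all conjugate, so $\pi_* Q \cong P$.

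Base change gives $(1 \times q)_* \tilde P \cong (p \times 1)^* P$, and hence $q_* \tilde\Phi \cong \Phi\, p_*$.  The same construction for $\Psi = \Phi^{-1}$ gives a functor $\tilde\Psi$ with $p_* \tilde\Psi \cong \Psi\, q_*$.  Thus $p_* \tilde\Psi \tilde\Phi \cong p_*$.  If $R$ is the convolution of the kernels of $\tilde\Phi$ and $\tilde\Psi$, then uniqueness of the kernel of $p_*$ gives
\[ (1 \times p)_* R \cong \O_{\Gamma_p}, \]
where $\Gamma$ denotes a graph.  As $1 \times p$ is finite, $R$ is a sheaf, supported scheme-theoretically on $(1 \times p)^{-1}(\Gamma_p) = \Delta \sqcup \Gamma_\tau$.  Each of these two components maps isomorphically to $\Gamma_p$, and $\O_{\Gamma_p}$ is indecomposable, so $R$ is $\O_\Delta$ or $\O_{\Gamma_\tau}$.  Therefore $\tilde\Psi \tilde\Phi$ is an equivalence.  By symmetry so is $\tilde\Phi \tilde\Psi$, and hence so is $\tilde\Phi$.
\end{proof}

\subsection{B-fields} \label{bfields}
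Recall from \cite[\S VIII.15]{barth} that $\Pic(X) = H^2(X,\Z) \cong \Z^{10} \oplus \Z/2$, that the torsion is generated by $K_X$, and that the intersection form is even.  The Kummer sequence gives
\[ 0 \to H^2(X,\Z)/2 \to H^2(X,\Z/2) \to \Br(X) \to 0. \]
Let $x \in H^2(X,\Z/2)$ be any lift of $\alpha$.  Let $b \in H^2(\tilde X,\Z)$ be any class that reduces to $p^* x$ modulo~2, which exists because $H^3(\tilde X,\Z) = 0$.  If $\alpha$ is trivial, take $x = 0$ and $b = 0$.  Our B-field is $B = b/2$.

Changing a cocycle within its class changes the twisted category only by an equivalence, so we may assume that our cocycle for $\alpha$ is $(-1)^{x_{ijk}}$, where $x_{ijk}$ represents $x$.  After correcting by a coboundary, we can represent $b$ by an integral cocycle that reduces to $p^* x_{ijk}$.  Then $\exp(2 \pi i B_{ijk})$ is exactly our cocycle for $p^* \alpha$.  We make the same choices for $\beta$, and call the resulting B-field $B'$.

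Part (b) below is due to Beauville \cite[(3.2) and Lem.~5.4]{beauville}, who credits Lannes with the use of the Pontryagin square.  We reproduce their argument.

\begin{prop} \label{b_facts}
\textup{(a)} The class $p_* b$ is divisible by $2$ in $H^2(X,\Z)$.

\textup{(b)} The integer $b^2/2$ is odd if and only if $\alpha$ is non-trivial.
\end{prop}

\begin{proof}
(a) Its reduction modulo 2 is $p_* p^* x = 2x = 0$.

(b) Wu's formula gives $y^2 = y.K_X$ for all $y \in H^2(X,\Z/2)$.  This linear form is non-zero by Poincar\'e duality, since $K_X$ is not divisible by 2, and it vanishes on the index-2 subgroup $H^2(X,\Z)/2$.  So $x^2 \ne 0$ if and only if $\alpha$ is non-trivial.

The Pontryagin square $\mathcal P\colon H^2(-,\Z/2) \to H^4(-,\Z/4)$ is a natural operation that reduces modulo 2 to the cup square, and takes the reduction of an integral class to its square modulo 4.  Since $p$ has degree 2, in $\Z/4$ we have
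\[ b^2 = \mathcal P(p^* x) = 2 \mathcal P(x). \]
Thus $b^2/2 \equiv x^2 \pmod 2$.
\end{proof}

\subsection{Passage to cohomology}
We equip $H^*(\tilde X,\Q)$ with the Mukai pairing
\[ \langle (r,c,s), (r',c',s') \rangle = c.c' - rs' - r's, \]
for which multiplication by $e^B$ is an isometry, and we call $r$ the rank of $(r,c,s)$.  It is convenient to put the twist into the lattice, leaving the Hodge structure and the involution alone.  So we define the twisted Mukai lattices as
\[ \Lambda_X = e^{-B} H^*(\tilde X,\Z) \qquad \text{and} \qquad \Lambda_Y = e^{-B'} H^*(\tilde Y,\Z). \]

\begin{prop} \label{isometry}
There is an isometry $\phi\colon H^*(\tilde X,\Q) \to H^*(\tilde Y,\Q)$ that takes $\Lambda_X$ onto $\Lambda_Y$, takes $H^{2,0}(\tilde X)$ onto $H^{2,0}(\tilde Y)$, and commutes with $\tau^*$.
\end{prop}

\begin{proof}
Let $C = (-B) \boxplus B'$.  Huybrechts and Stellari define an additive Chern character $\ch^C$ for twisted sheaves on $\tilde X \times \tilde Y$; put $\kappa = e^{-C} \ch^C$.  Our cocycles take values in $\pm 1$, so if $E$ is a twisted vector bundle then $E \otimes E$ is an ordinary one, and by \cite[proof of Prop.~1.2(iv)]{hs} we have
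\begin{equation} \label{square}
\kappa(E)^2 = \ch(E \otimes E).
\end{equation}
Because $\tilde P$ induces an equivalence of twisted K3 surfaces, \cite[Prop.~4.3]{hs} says that the correspondence $\ch^C(\tilde P) \sqrt{\td}$ induces an isometry $\psi$ of $H^*(\tilde X,\Z)$ onto $H^*(\tilde Y,\Z)$ that takes $e^B H^{2,0}(\tilde X)$ to $e^{B'} H^{2,0}(\tilde Y)$.  So $\phi := e^{-B'} \circ \psi \circ e^B$ has the first two properties.

The map $\phi$ is induced by $\kappa(\tilde P) \sqrt{\td}$, so for the third property we need $\kappa(\tilde P)$ to be invariant under $\sigma = \tau \times \tau$.  Since $\tilde P = \rho^* Q$, and $Q$ has a finite locally free resolution, it suffices to treat $E = \rho^* F$ for a non-zero twisted vector bundle $F$ on $Z$.  By \eqref{square}, the classes $\kappa(E)$ and $\sigma^* \kappa(E)$ have the same square, namely $\rho^* \ch(F \otimes F)$.  Their sum has positive degree-0 part, so it is invertible, and therefore their difference is zero.
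\end{proof}

\section{Twisted or untwisted} \label{even}

Let $H^2_-(\tilde X,\Z)$ be the $\tau^*$-anti-invariant part of $H^2(\tilde X,\Z)$.  Its complexification contains $H^{2,0}(\tilde X)$.  Horikawa's Torelli theorem \cite{horikawa}, in the form given by Namikawa \cite{namikawa} and recalled in \cite[(6.4)]{beauville}, says that $X \cong Y$ if there is an isometry $H^2_-(\tilde X,\Z) \cong H^2_-(\tilde Y,\Z)$ preserving $H^{2,0}$.  So our task is to recover both $\alpha$ and $H^2_-(\tilde X,\Z)$ from $\Lambda_X$ and $\tau^*$.

\subsection{Even vectors}
Call a vector $v \in \Lambda_X$ \emph{even} if $\langle v, \tau^* v \rangle \in 2\Z$, and likewise for $\Lambda_Y$.  The theorem comes down to the following statement.

\begin{prop} \label{key}
\textup{(a)} All vectors of $\Lambda_X$ are even if and only if $\alpha$ is trivial.

\textup{(b)} The set of degree-2 parts of even vectors is exactly $H^2(\tilde X,\Z)$.
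\end{prop}

\begin{proof}[Proof of the theorem]
By Proposition \ref{enriques}, we can apply Proposition \ref{key} to $Y$ as well as to $X$.  The isometry $\phi$ of Proposition \ref{isometry} takes $\Lambda_X$ onto $\Lambda_Y$, and the even vectors onto the even vectors.  So by (a), the class $\alpha$ is trivial if and only if $\beta$ is.

An anti-invariant class $n \in H^*(\tilde X,\Q)$ lies in degree 2, so $\langle n, (r,c,s) \rangle = n.c$.  By (b) and the unimodularity of $H^2(\tilde X,\Z)$, we get
\[ H^2_-(\tilde X,\Z) = \{\, n \in H^*(\tilde X,\Q) : \tau^* n = -n,\ \langle n,v \rangle \in \Z \text{ for all even } v \,\}, \]
and similarly for $Y$.  Hence $\phi$ takes $H^2_-(\tilde X,\Z)$ onto $H^2_-(\tilde Y,\Z)$, and the Torelli theorem gives $X \cong Y$.  Since the Brauer group is $\Z/2$, this isomorphism identifies $\alpha$ with $\beta$.
\end{proof}

\subsection{The parity calculation}

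\begin{proof}[Proof of Proposition \ref{key}]
Write $v \in \Lambda_X$ as $v = (r,c,s) = e^{-B}(r,\ell,t)$ with $(r,\ell,t)$ integral, so
\[ c = \ell - \tfrac12 rb \qquad \text{and} \qquad s = t - \tfrac12 \ell.b + \tfrac18 rb^2. \]
From $1 + \tau^* = p^* p_*$ and the projection formula, we get
\[ \langle v,v \rangle + \langle v, \tau^* v \rangle = c.(c + \tau^* c) - 4rs = (p_* c)^2 - 4rs. \]
Here $\langle v,v \rangle = \ell^2 - 2rt$ is even.  The class $p_* c$ is integral by Proposition \ref{b_facts}(a), so $(p_* c)^2$ is even too.  Finally $4rs = 4rt - 2r\,\ell.b + r^2 b^2/2$.  Thus $\langle v, \tau^* v \rangle$ is an integer, and
\[ \langle v, \tau^* v \rangle \equiv r \cdot b^2/2 \pmod 2. \]
By Proposition \ref{b_facts}(b), this is the congruence \eqref{parity}.

Part (a) follows, since $\Lambda_X$ contains the rank-1 vector $e^{-B}$.  For (b), if $v$ is even then either $\alpha$ is trivial and $b = 0$, or else $r$ is even; either way $c = \ell - \frac12 rb$ is integral.  Conversely, every $\ell \in H^2(\tilde X,\Z)$ is the degree-2 part of $e^{-B}(0,\ell,0)$, which has rank 0 and so is even.
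\end{proof}

\end{document}
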